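\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\obj}{\mathrm{obj}}
\newcommand{\dem}{\mathrm{dem}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Vhigh}{V_{\mathrm{high}}}
\newcommand{\sd}{\mathbin{\Delta}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}

\title{\Large A $12/5$-Approximation for Min-Max Correlation Clustering\\ via Overlapping Covers}
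\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\small
Min-max correlation clustering asks for a partition of a complete signed graph in which the largest number of disagreements at a vertex is as small as possible. We give a deterministic polynomial-time $12/5$-approximation algorithm. The best previous ratio was $3$, due to Cao, Roche, and Su. We also show that every ratio below $3/2$ is NP-hard to achieve.

The earlier algorithm recovers the optimal partition of the vertices of degree above $3\cdot\OPT$. Below this degree, the partition need not be unique, and we do not try to recover it. We cover the high-degree vertices by overlapping candidate clusters and use a bipartite matching to give each candidate enough vertices of its own. Whenever no such matching exists, we find a cover of smaller weight, where a candidate weighs roughly the square root of its size in excess of $\OPT$.
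\end{abstract}

\section{Introduction}

An instance of correlation clustering~\cite{BBC04} labels every pair of vertices as positive or negative. A partition of the vertices \emph{disagrees} with a positive pair that it separates, and with a negative pair that it keeps together. Puleo and Milenkovic~\cite{PM18} proposed judging a partition by its worst vertex. The resulting \emph{min-max} objective is the maximum, over all vertices $v$, of the number of disagreements that involve $v$. We write $\OPT$ for its optimal value.

The first algorithms for this objective rounded a metric linear program. Their ratios were $48$ by Puleo and Milenkovic~\cite{PM18}, $7$ by Charikar, Gupta, and Schwartz~\cite{CGS17}, and $5$ by Kalhan, Makarychev, and Zhou~\cite{KMZ19}. Davies, Moseley, and Newman~\cite{DMN23} gave a fast combinatorial $40$-approximation. Heidrich, Irmai, and Andres~\cite{HIA24} reached $4$ by comparing neighborhoods. Cao, Roche, and Su~\cite{CRS25} refined this comparison to get ratio $3$, as well as ratio $3+\epsilon$ in nearly linear time, in the MPC model, and in the semi-streaming model. A recent account~\cite{RSD26} lists $3$ as the best known ratio and $4/3$ as the known hardness factor.

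The number $3$ is the limit of the approach in~\cite{CRS25}. For two vertices of degree above $3\cdot\OPT$, the similarity of their neighborhoods decides whether an optimal solution puts them together. For smaller degrees it does not, and vertices of degree close to $3\cdot\OPT$ are too expensive to leave as singletons. This raises the following question.
\begin{quote}
Can the factor $3$ be beaten, even though the optimal partition of the vertices that must be clustered is no longer determined?
\end{quote}
We show that it can.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial-time algorithm that, given a min-max correlation clustering instance $G=(V,E^+)$, outputs a clustering $\cC$ with $\obj(\cC)\le \frac{12}{5}\cdot\OPT$.
\end{theorem}

We also raise the lower bound.

\begin{theorem}\label{thm:hard}
Deciding whether $\OPT\le 2$ is NP-hard, even if every vertex has at most four positive edges. Hence no polynomial-time algorithm has ratio less than $3/2$ unless $\mathrm{P}=\mathrm{NP}$.
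\end{theorem}

Theorem~\ref{thm:main} improves the ratio only. The exponent of its running time is a very large absolute constant, and we make no claim about nearly linear time, MPC, or streaming. We also fall short of ratio $2$, which is the natural target for our method (Remark~\ref{rem:two}).

\subsection{Additional Related Works}

For the total number of disagreements, Garc\'ia-Soriano and Schohn~\cite{GS26} recently gave a $1.387$-approximation. Cao, Li, and Ye~\cite{CLY25} approximate all monotone symmetric norms of the disagreement vector simultaneously. Ahmadi, Galhotra, Khuller, Saha, and Schwartz~\cite{AGK19} minimize the largest disagreement of a \emph{cluster}. They too compute a cover and then make it disjoint, but their argument is specific to the per-cluster objective.

Komusiewicz and Uhlmann~\cite{KU12} and Abu-Khzam~\cite{Abu17} proved NP-hardness for versions of cluster editing with a bounded number of edits per vertex. Our proof of Theorem~\ref{thm:hard} adapts known gadgets for partitioning a graph into triangles~\cite{GJ79,RKB13}.

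\subsection{Technical Overview}

Let $\phi\ge\OPT$ be a guess, and fix a clustering $\cC^*$ of value at most $\phi$. As in~\cite{HIA24,CRS25}, a vertex whose degree is at most the target value may stay a singleton. The other vertices are called high-degree. We ignore rounding errors in this overview.

\paragraph{Overlapping Covers} Call a set \emph{valid} if, used as a cluster, it gives each of its members at most $\phi$ disagreements. We compute a polynomial-size list of valid sets that contains a substitute for every relevant cluster of $\cC^*$. This step is a variant of the closest string scheme of Li, Ma, and Wang~\cite{LMW02}, combined with an energy increment argument in the style of Frieze and Kannan~\cite{FK99}.

A valid set can lose any $\frac75\phi$ of its vertices and still meet the target $\frac{12}5\phi$. It therefore suffices to cover the high-degree vertices by valid sets so that each chosen set $A$ can be given $|A|-\frac75\phi$ private vertices. For a fixed cover this is a matching problem, as in algorithms for clustering with lower bounds on sizes~\cite{AFK06}.

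\paragraph{Repairing a Cover} The main new step deals with a cover that violates Hall's condition. Put $e(A)=|A|-\phi$. Two valid sets $A$ and $C$ that meet at all share at least $\sqrt{e(A)e(C)}$ vertices. We give $A$ the weight $(|A|-\frac75\phi)/\sqrt{e(A)}$. We then show that a violating subfamily always has a part that weighs more than $\sum_C\sqrt{e(C)}$, where $C$ ranges over the clusters of $\cC^*$ that meet its high-degree vertices. So we can make progress if we can cover those vertices within this budget. Changing the exponent of the weights to guide a local search is an idea familiar from Berman's work on claw-free graphs~\cite{Ber00}.

\paragraph{Covering Within the Budget} Join two high-degree vertices if their neighborhoods differ in at most $2\phi$ elements. Each vertex then has neighbors in at most two clusters of $\cC^*$ besides its own. If it has neighbors in two, all three clusters are small, and the budget of one cluster pays for all three. Once such vertices are gone, any cluster adjacent to three others can be identified from a six-vertex induced subgraph. The remaining clusters form paths and cycles, which we handle by dynamic programming.

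\section{Preliminaries}

Let $n=|V|\ge2$. We write $d(v)$ for the degree of $v$ in $(V,E^+)$ and $N[v]$ for its closed neighborhood. For a clustering $\cC$, the cluster containing $v$ is $\cC_v$, and
\[
\rho_{\cC}(v)=|N[v]\sd \cC_v|,\qquad \obj(\cC)=\max_{v}\rho_{\cC}(v).
\]
We often use the triangle inequality for $|A\sd B|$ and the identity
\begin{equation}\label{eq:id}
2|A\cap B|=|A|+|B|-|A\sd B|.
\end{equation}

\begin{definition}[Parameters]
Fix the constants $\eta=1/3000$ and $\phi_0=50000/\eta^4$. For an integer guess $\phi\ge1$, let
\[
T=\Big\lfloor \frac{12\phi}{5}\Big\rfloor,\qquad
\psi=\begin{cases}\phi&\text{if }\phi<\phi_0,\\ \lfloor 501\phi/500\rfloor&\text{if }\phi\ge\phi_0,\end{cases}
\qquad \Gamma=T-2\psi,\qquad \tau=\Gamma+2 .
\]
For $x>0$, let $g(x)=(x-\Gamma)/\sqrt{x}$. The \emph{high-degree} vertices form the set $\Vhigh=\{v: d(v)>T\}$. Each of them satisfies $|N[v]|\ge T+2=2\psi+\tau$.
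\end{definition}

Here $T$ is the target value, and $\psi$ is the guess with a small allowance for approximation. The next lemma contains the calculation that determines the ratio.

\begin{lemma}\label{lem:numbers}
We have $\Gamma\ge0$ and $\psi<3\tau$. The function $g$ is increasing and concave. If $x_0,x_1,x_2\ge\tau$ and $x_0+x_1+x_2\le 2\psi-\tau$, then $g(x_0)+g(x_1)+g(x_2)\le\sqrt\tau$.
\end{lemma}
\begin{proof}
When $\Gamma\ge0$, both terms of $g(x)=\sqrt x+(-\Gamma/\sqrt x)$ are nondecreasing and concave.

Suppose that $\phi<\phi_0$. Then $\Gamma=\lfloor2\phi/5\rfloor\ge0$ and $2\psi\le5\Gamma+4<6\tau$. Moreover,
\[
\sum_i(x_i-\Gamma)\le 2\psi-\tau-3\Gamma\le 2\Gamma+4-\tau=\tau .
\]
Since each $x_i\ge\tau$, we get $\sum_i g(x_i)\le\tau/\sqrt\tau=\sqrt\tau$.

Suppose that $\phi\ge\phi_0$. Then $2\phi\le2\psi\le2.004\phi$ and $0.396\phi-1\le\Gamma\le0.4\phi$. In particular, $\Gamma\ge0$ and $\tau\ge0.396\phi>\psi/3$. Put $\bar x=(2\psi-\tau)/3$, which is at least $0.53\phi$. By concavity and monotonicity,
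\[
\sum_i g(x_i)\le 3g(\bar x)=\frac{2\psi-4\Gamma-2}{\sqrt{\bar x}}\le\frac{0.42\phi+2}{\sqrt{\bar x}}\le\sqrt\tau ,
\]
where the last step uses $\sqrt{\bar x\tau}\ge0.45\phi$.
\end{proof}

\begin{definition}[Valid sets]
A set $A\subseteq V$ is \emph{valid} if it contains a high-degree vertex and $|N[w]\sd A|\le\psi$ for every $w\in A$. Its \emph{excess}, \emph{demand}, and \emph{weight} are
\[
e(A)=|A|-\psi,\qquad \dem(A)=e(A)-\Gamma=|A|-(T-\psi),\qquad \wt(A)=\frac{\lfloor n^2 g(e(A))\rfloor}{n^2}.
\]
The weight of a family of valid sets is the sum of the weights of its members.
\end{definition}

We round the weights only so that they can be computed and compared exactly.

\begin{lemma}\label{lem:overlap}
Every valid set $A$ has $e(A)\ge\tau$ and $0\le\wt(A)\le\sqrt{e(A)}$. If $A$ and $B$ are valid and $A\cap B\ne\emptyset$, then $|A\cap B|\ge\sqrt{e(A)e(B)}$.
\end{lemma}
\begin{proof}
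For a high-degree $v\in A$, we have $|A|\ge|N[v]|-\psi\ge\psi+\tau$. The bounds on the weight follow from $0\le\Gamma<e(A)$. If $w\in A\cap B$, then $|A\sd B|\le|A\sd N[w]|+|N[w]\sd B|\le2\psi$. By \eqref{eq:id}, $|A\cap B|\ge(e(A)+e(B))/2\ge\sqrt{e(A)e(B)}$.
\end{proof}

\begin{definition}[Reference clusters]
When $\OPT\le\phi$, we fix a clustering $\cC^*$ with $\obj(\cC^*)\le\phi$. Its clusters that meet $\Vhigh$ are the \emph{reference clusters}. They are valid and pairwise disjoint. For $W\subseteq\Vhigh$, let $\cC^*(W)$ be the set of reference clusters that meet $W$.
\end{definition}

\section{Algorithm}

\paragraph{Algorithm Description} Algorithm~\ref{alg:main} first computes a family $\cF$ of valid sets, which we call \emph{candidates}. It then maintains an inclusion-minimal subfamily $\cA\subseteq\cF$ that covers $\Vhigh$. Minimality gives $|\cA|\le n$.

A \emph{system of cores} for $\cA$ consists of pairwise disjoint sets $D_A\subseteq A$ with $|D_A|=\dem(A)$, one for each $A\in\cA$. To look for one, we match $\dem(A)$ copies of each $A$ to vertices of $A$. By Hall's theorem, a maximum matching yields either a system of cores or a \emph{violator}, which is a subfamily $\cJ\subseteq\cA$ with
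\[
\sum_{A\in\cJ}\dem(A)>\Big|\bigcup_{A\in\cJ}A\Big| .
\]
Given a violator, the algorithm replaces its largest members by a lighter family found by the subroutine \textsc{Cover}. Given a system of cores, it builds the clustering. If any step of the algorithm or of \textsc{Cover} cannot be carried out, the algorithm reports ``$\OPT>\phi$''.

\begin{algorithm}[ht]
\caption{\textsc{CoverAndMatch}$(G,\phi)$}\label{alg:main}
\begin{algorithmic}[1]
\State Compute the candidates $\cF$, and choose a minimal $\cA\subseteq\cF$ that covers $\Vhigh$.
\While{$\cA$ has no system of cores}
  \State Find a violator $\cJ\subseteq\cA$.
  \For{$t\in\{e(A):A\in\cJ\}$}
    \State $\cJ_t\gets\{A\in\cJ: e(A)\ge t\}$ and $W_t\gets\Vhigh\cap\bigcup_{A\in\cJ_t}A$.
    \State $\cB_t\gets\textsc{Cover}(W_t)$.
  \EndFor
  \State\label{ln:pick} Choose $t$ with $\wt(\cB_t)<\wt(\cJ_t)$.
  \State Replace $\cA$ by a minimal subfamily of $(\cA\setminus\cJ_t)\cup\cB_t$ that covers $\Vhigh$.
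\EndWhile
\State Let $(D_A)_{A\in\cA}$ be a system of cores.
\State Add each high-degree vertex $v$ that lies in no core to one set $D_A$ with $v\in A$.
\State \Return the sets $D_A$, with all remaining vertices as singletons.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:phi}
Algorithm~\ref{alg:main} runs in polynomial time, and any clustering $\cC$ that it returns has $\obj(\cC)\le T$. If $\OPT\le\phi$, then it returns a clustering.
\end{theorem}
\begin{proof}
The subsections below establish four statements.
\begin{enumerate}
\item (Candidates, Lemma~\ref{lem:cand}.) The family $\cF$ is computed in polynomial time. If $\OPT\le\phi$, then for every reference cluster $C$ it contains a set $\widehat C\supseteq C\cap\Vhigh$ with $|\widehat C|\le|C|$.
\item (Light Covers, Lemma~\ref{lem:cover}.) \textsc{Cover}$(W)$ runs in polynomial time, and any output is a subfamily of $\cF$ that covers $W$. If $\OPT\le\phi$, then it has an output of weight at most $\sum_{C\in\cC^*(W)}\sqrt{e(C)}$.
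\item (Exchange, Lemma~\ref{lem:exchange}.) If $\OPT\le\phi$, then the index $t$ in Line~\ref{ln:pick} exists.
\item (From Cores to Clusters, Lemma~\ref{lem:round}.) Any returned clustering has value at most $T$.
\end{enumerate}
The weight of $\cA$ is a nonnegative multiple of $n^{-2}$ and is initially at most $n^{3/2}$. It decreases in each iteration, so there are $O(n^{7/2})$ iterations, each taking polynomial time. If $\OPT\le\phi$, the first statement shows that an initial cover exists, and the second and third show that no later step fails. The fourth statement bounds the value of the output.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If every component of $(V,E^+)$ is a clique, output the components, which have value $0$. Otherwise $1\le\OPT<n$. Run Algorithm~\ref{alg:main} for $\phi=1,2,\dots$ until it returns a clustering. This happens for some $\phi\le\OPT$, so the value is at most $\lfloor12\phi/5\rfloor\le\frac{12}5\OPT$.
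\end{proof}

\subsection{Finding Candidate Clusters}

\begin{lemma}\label{lem:cand}
One can compute in polynomial time a family $\cF$ of valid sets with the following property. If $\OPT\le\phi$, then for every reference cluster $C$ there is $\widehat C\in\cF$ with $C\cap\Vhigh\subseteq\widehat C$ and $|\widehat C|\le|C|$.
\end{lemma}
\begin{proof}
We describe how to build $\widehat C$ from a guess that has polynomially many possible values. The algorithm tries every value and keeps the resulting sets that are valid.

\emph{Case 1: $|C|>5\phi$.} We use the observation of~\cite{HIA24} that large clusters can be read off from neighborhoods. Guess a vertex $u\in C$, so that $|N[u]|>4\phi$. If $w\in C$, then $|N[u]\sd N[w]|\le2\phi$. If $w\notin C$, then every vertex of $N[u]\cap N[w]$ lies outside $C$ or outside $\cC^*_w$. Hence $|N[u]\cap N[w]|\le2\phi$, which gives $|N[u]\sd N[w]|>2\phi$. So we can take $\widehat C=\{w:|N[u]\sd N[w]|\le2\phi\}=C$.

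\emph{Case 2: $|C|\le5\phi$ and $\phi<\phi_0$.} The size of $C$ is bounded by a constant, and we guess $C$ itself.

\emph{Case 3: $|C|\le5\phi$ and $\phi\ge\phi_0$.} Guess $s=|C|$. Since $C$ contains a high-degree vertex, $s>1.4\phi$. Let $U=\{w:|N[w]|\le6\phi\}$, which contains $C$. We proceed in three steps.

\emph{Step 1: estimating distances to $C$.} Consider the following process on a vector $z\in\mathbb R^V$, starting from $z=0$. While some $q\in U$ has $|\langle\one_C-z,\one_{N[q]}\rangle|>\eta\phi$, add $\pm\frac\eta6\one_{N[q]}$ to $z$, with the sign of this inner product. Each step decreases $\|\one_C-z\|_2^2$ by at least
\[
2\cdot\frac\eta6\cdot\eta\phi-\Big(\frac\eta6\Big)^2\cdot6\phi=\frac{\eta^2\phi}6 .
\]
This quantity starts at $s\le5\phi$, so the process stops within $30/\eta^2$ steps. We guess its sequence of vertices and signs, and so obtain the final vector $z$. For every $w\in U$, the number
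\[
r(w)=|N[w]|+s-2\langle z,\one_{N[w]}\rangle
\]
is within $2\eta\phi$ of $|N[w]\sd C|$. Let $K=\{w\in U:r(w)\le(1+2\eta)\phi\}$. Then $C\subseteq K$, and
\begin{equation}\label{eq:K}
|N[w]\sd C|\le(1+4\eta)\phi\qquad\text{for all }w\in K .
\end{equation}

\emph{Step 2: the set $K$ is small and has no new high-degree vertices.} Let $w\in K\setminus C$. Every positive edge from $w$ to $C$ is a disagreement of $\cC^*$, so $|N[w]\cap C|\le\phi$. If $w$ were high-degree, \eqref{eq:id} would give $|N[w]\sd C|>2.4\phi+1.4\phi-2\phi$, contradicting \eqref{eq:K}. Thus $K\cap\Vhigh=C\cap\Vhigh$.

By \eqref{eq:K}, each $w\in K\setminus C$ has at least $s-(1+4\eta)\phi\ge0.3\phi$ neighbors in $C$. At most $s\phi\le5\phi^2$ positive edges leave $C$. Hence $|K\setminus C|\le17\phi$ and $|K|\le22\phi$.

\emph{Step 3: rounding a linear program.} For $y\in[0,1]^K$ and $w\in K$, define the affine functions
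\[
f_0(y)=\sum_{a\in K}y_a,\qquad f_w(y)=|N[w]|+\sum_{a\in K\setminus N[w]}y_a-\sum_{a\in K\cap N[w]}y_a .
\]
For $B\subseteq K$, we have $f_0(\one_B)=|B|$ and $f_w(\one_B)=|N[w]\sd B|$. Find $y\in[0,1]^K$ with
\[
y_v=1\ \ (v\in K\cap\Vhigh),\qquad f_0(y)\le s,\qquad f_w(y)\le(1+4\eta)\phi\ \ (w\in K).
\]
Such a point exists, because $\one_C$ is one.

Let $Y\in\{0,1\}^K$ have independent coordinates with $\mathbb E Y=y$. Put $\Phi=\sum_f(f(Y)-f(y))^4$, where the sum is over the $|K|+1$ functions above. Each difference is a sum of $|K|$ independent centered variables of absolute value at most $1$. Its fourth moment is therefore at most $|K|+3|K|^2\le4|K|^2$, and
\[
\mathbb E\,\Phi\le4(22\phi+1)(22\phi)^2\le50000\,\phi^3\le(\eta\phi)^4 .
\]
Since $\Phi$ is a polynomial of degree four, its conditional expectations can be computed exactly. We fix the fractional coordinates one at a time without increasing the expectation. This gives a set $B$ with $C\cap\Vhigh\subseteq B\subseteq K$ and $|f(\one_B)-f(y)|\le\eta\phi$ for every $f$. In particular, $|B|\le s+\eta\phi$ and $|N[w]\sd B|\le(1+5\eta)\phi$ for all $w\in K$.

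By Step 2, $B$ has at most $s$ high-degree vertices. So we can delete at most $\eta\phi$ other vertices from $B$ to obtain a set $\widehat C$ of size at most $s$. Every $w\in\widehat C$ has $|N[w]\sd\widehat C|\le(1+6\eta)\phi=501\phi/500$. The left side is an integer, so it is at most $\psi$, and $\widehat C$ is valid.
\end{proof}

From now on we fix one such $\widehat C$ for each reference cluster $C$. Since $g$ is increasing,
\begin{equation}\label{eq:hat}
\wt(\widehat C)\le g(e(C))\le\sqrt{e(C)} .
\end{equation}

\subsection{Covering High-Degree Nodes}

Let $H$ be the graph on $\Vhigh$ in which distinct vertices $u$ and $v$ are adjacent if $|N[u]\sd N[v]|\le2\psi$. In this subsection, adjacency always refers to $H$, and $N_H[u]$ is the closed neighborhood of $u$ in $H$. The high-degree vertices of any valid set form a clique of $H$.

A \emph{net} consists of a triangle $u_1u_2u_3$ and three further vertices $v_1,v_2,v_3$, such that the only other edges among these six vertices are $u_1v_1$, $u_2v_2$, and $u_3v_3$.

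\paragraph{Algorithm Description} Algorithm~\ref{alg:cover} maintains the set $R$ of vertices that it still has to handle. It works in three phases. The minimization in Line~\ref{ln:dp} is a shortest path problem in a layered graph with $O(|\cF|^4)$ nodes per layer, so every phase takes polynomial time.

\begin{algorithm}[ht]
\caption{\textsc{Cover}$(W)$}\label{alg:cover}
\begin{algorithmic}[1]
\State $R\gets W$ and $\cB\gets\emptyset$.
\Statex $\triangleright$ \textit{Phase 1: pivots}
\While{for some $u\in R$, at most three candidates of total weight at most $\sqrt\tau$ cover $N_H[u]\cap R$}
  \State Add these candidates to $\cB$, and set $R\gets R\setminus N_H[u]$.
\EndWhile
\Statex $\triangleright$ \textit{Phase 2: nets}
\While{$H[R]$ contains a net, with triangle $u_1u_2u_3$}
  \State $X\gets R\cap N_H[u_1]\cap N_H[u_2]\cap N_H[u_3]$.
  \State Add a lightest candidate containing $X$ to $\cB$, and set $R\gets R\setminus X$.
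\EndWhile
\Statex $\triangleright$ \textit{Phase 3: paths and cycles}
\For{each connected component of $H[R]$}
  \State Let $L_0,\dots,L_k$ be its breadth-first layers from an arbitrary root, and let $\cS_{-1}=\emptyset$.
  \State\label{ln:dp} Choose $\cS_i\subseteq\cF$ covering $L_i$ with $|\cS_i|\le4$, for $0\le i\le k$, to minimize $\sum_i\wt(\cS_i\setminus\cS_{i-1})$.
  \State Add $\cS_0\cup\dots\cup\cS_k$ to $\cB$.
\EndFor
\State \Return $\cB$.
\end{algorithmic}
\end{algorithm}

For the analysis, assume $\OPT\le\phi$. A reference cluster is \emph{foreign} to $u\in R$ if it is not $\cC^*_u$ and it meets $N_H[u]\cap R$. A vertex gains no foreign clusters when $R$ shrinks.

\begin{lemma}\label{lem:foreign}
Every $u\in R$ has at most two foreign clusters. If it has two, then three candidates of total weight at most $\sqrt\tau$ cover $N_H[u]\cap R$.
\end{lemma}
\begin{proof}
Let $C_0=\cC^*_u$, and let $C_1,\dots,C_r$ be the foreign clusters of $u$, where $r\ge1$. We have $|N[u]\sd C_0|\le\psi$. For $i\ge1$, the cluster $C_i$ contains a vertex $v$ adjacent to $u$, so
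\[
|N[u]\sd C_i|\le|N[u]\sd N[v]|+|N[v]\sd C_i|\le3\psi .
\]
By \eqref{eq:id},
\[
2|N[u]\cap C_0|\ge|N[u]|+e(C_0),\qquad 2|N[u]\cap C_i|\ge|N[u]|+e(C_i)-2\psi\quad(i\ge1).
\]
The clusters are disjoint, so the left sides sum to at most $2|N[u]|$. Using $|N[u]|\ge2\psi+\tau$, we obtain
\[
\sum_{i=0}^r e(C_i)\le2r\psi-(r-1)|N[u]|\le2\psi-(r-1)\tau .
\]
Each excess is at least $\tau$. Hence $r\tau\le\psi<3\tau$, and so $r\le2$. If $r=2$, the three excesses sum to at most $2\psi-\tau$. By Lemma~\ref{lem:numbers} and \eqref{eq:hat}, the candidates $\widehat C_0,\widehat C_1,\widehat C_2$ have total weight at most $\sqrt\tau$.
\end{proof}

Consequently, after Phase 1 every vertex of $R$ has at most one foreign cluster.

\begin{lemma}\label{lem:net}
In each iteration of Phase 2, $X=C\cap R$ for some reference cluster $C$.
\end{lemma}
\begin{proof}
Let $u_1,u_2,u_3,v_1,v_2,v_3$ be the net. The vertices $u_i$ do not lie in three different clusters, since $u_1$ would then have two foreign clusters. Suppose they lie in exactly two, say $u_1\in C'$ and $u_2,u_3\in C$. Then $C'$ is the only foreign cluster of $u_2$, so $v_2\in C\cup C'$. This makes $v_2$ adjacent to $u_3$ or to $u_1$, a contradiction.

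So all three vertices $u_i$ lie in one cluster $C$, and $C\cap R\subseteq X$. No $v_i$ lies in $C$, because each is nonadjacent to some $u_j$. Thus $\cC^*_{v_i}$ is the only foreign cluster of $u_i$. A vertex of $X\setminus C$ would lie in both $\cC^*_{v_1}$ and $\cC^*_{v_2}$. These clusters are different, since $v_1$ and $v_2$ are nonadjacent. Hence $X=C\cap R$.
\end{proof}

\begin{lemma}\label{lem:layers}
In Phase 3, each layer $L_i$ meets at most four reference clusters.
\end{lemma}
\begin{proof}
Form a graph $Q$ on $\cC^*(R)$ by joining two clusters when $H[R]$ has an edge between them. We first show that $Q$ has maximum degree at most two. Suppose that $C$ has distinct neighbors $C_1,C_2,C_3$, and choose edges $u_iv_i$ of $H[R]$ with $u_i\in C$ and $v_i\in C_i$. The only foreign cluster of $u_i$ is $C_i$, and the only foreign cluster of $v_i$ is $C$. Therefore the $u_i$ are distinct, and for $i\ne j$ neither $u_i$ nor $v_i$ is adjacent to $v_j$. The six vertices form a net, which is impossible after Phase 2.

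Now fix a component of $H[R]$ and consider the clusters that meet it. For each such $C$, the clique $C\cap R$ lies within two consecutive layers. Let $\ell(C)$ be the index of the first layer that $C$ meets. If $C$ does not contain the root, then a vertex of $C\cap L_{\ell(C)}$ has a neighbor in the preceding layer. So $C$ has a neighbor $C'$ in $Q$ with $\ell(C')<\ell(C)$, which we make the parent of $C$.

The resulting tree is rooted at the cluster of the root and has maximum degree at most two. It therefore consists of at most two paths from the root, and $\ell$ strictly increases along each. Thus $\ell$ takes each value at most twice. A cluster that meets $L_i$ has $\ell(C)\in\{i-1,i\}$, which proves the lemma.
\end{proof}

\begin{lemma}\label{lem:cover}
Any output of \textsc{Cover}$(W)$ covers $W$. If $\OPT\le\phi$, then \textsc{Cover}$(W)$ returns a family $\cB$ with
\[
\wt(\cB)\le\sum_{C\in\cC^*(W)}\sqrt{e(C)} .
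\]
\end{lemma}
\begin{proof}
Only covered vertices leave $R$, and Phase 3 covers the rest. To bound the weight, we charge each $C\in\cC^*(W)$ at most once, and by at most $\sqrt{e(C)}$.

An iteration of Phase 1 with pivot $u$ adds weight at most $\sqrt\tau\le\sqrt{e(\cC^*_u)}$, which we charge to $\cC^*_u$. In an iteration of Phase 2, we have $X=C\cap R$ by Lemma~\ref{lem:net}. So $\widehat C$ contains $X$, and by \eqref{eq:hat} the weight added is at most $\sqrt{e(C)}$, which we charge to $C$. In both phases, the charged cluster meets $R$ before the iteration and is disjoint from $R$ after it. It is therefore never charged again.

In Phase 3, the choice $\cS_i=\{\widehat C: C\cap L_i\ne\emptyset\}$ is feasible by Lemma~\ref{lem:layers}. The layers that a cluster meets are consecutive. So the objective value of this choice is at most $\sum_C\wt(\widehat C)\le\sum_C\sqrt{e(C)}$, where $C$ ranges over the clusters that meet the component. For any choice, the weight of $\bigcup_i\cS_i$ is at most the objective value. We charge it to these clusters, each of which meets only one component.
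\end{proof}

\subsection{Exchange}

We now show that a violator can always be made lighter.

\begin{lemma}\label{lem:exchange}
Suppose that $\OPT\le\phi$ and that $\cJ\subseteq\cA$ is a violator. Then $\wt(\cB_t)<\wt(\cJ_t)$ for some $t\in\{e(A):A\in\cJ\}$.
\end{lemma}
\begin{proof}
Suppose not. Define $\cJ_t$ and $W_t$ for all real $t\ge0$ as in Algorithm~\ref{alg:main}. Every nonempty $\cJ_t$ is one of the families that the algorithm examines. Hence Lemma~\ref{lem:cover} gives
\begin{equation}\label{eq:level}
\wt(\cJ_t)\le\sum_{C\in\cC^*(W_t)}\sqrt{e(C)}\qquad\text{for all }t\ge0 .
\end{equation}
For $C\in\cC^*(W_0)$, let $A_C$ be a member of $\cJ$ of largest excess among those that share a high-degree vertex with $C$. Then $C\in\cC^*(W_t)$ exactly when $t\le e(A_C)$.

Substitute $t=x^2$ in \eqref{eq:level} and integrate over $x\in[0,\infty)$. With $Z=\bigcup_{A\in\cJ}A$, this gives
\[
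\sum_{A\in\cJ}\wt(A)\sqrt{e(A)}
\;\le\;\sum_{C\in\cC^*(W_0)}\sqrt{e(C)\,e(A_C)}
\;\le\;\sum_{C\in\cC^*(W_0)}|C\cap A_C|
\;\le\;|Z| .
\]
The second inequality is Lemma~\ref{lem:overlap}, and the third holds because the reference clusters are disjoint.

On the other hand, $\wt(A)\sqrt{e(A)}\ge\dem(A)-n^{-3/2}$ for each $A$. The demands are integers and $|\cJ|\le n$, so the left side is at least $|Z|+1-n^{-1/2}>|Z|$. This is a contradiction.
\end{proof}

\subsection{From Cores to Clusters}

\begin{lemma}\label{lem:round}
Any clustering $\cC$ returned by Algorithm~\ref{alg:main} has $\obj(\cC)\le T$.
\end{lemma}
\begin{proof}
Since $\cA$ covers $\Vhigh$, every high-degree vertex ends up in some set $D_A$. The final sets $D_A$ are still pairwise disjoint, and they satisfy $D_A\subseteq A$ and $|D_A|\ge\dem(A)$. For $w\in D_A$, the validity of $A$ gives
\[
\rho_{\cC}(w)\le|N[w]\sd A|+|A\setminus D_A|\le\psi+(T-\psi)=T .
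\]
Every other vertex $w$ is a singleton with $\rho_{\cC}(w)=d(w)\le T$.
\end{proof}

\begin{remark}\label{rem:two}
Apart from their use of Lemma~\ref{lem:cover}, the proofs of Lemmas~\ref{lem:exchange} and~\ref{lem:round} need only $T\ge2\psi$. This is why ratio $2$ is the natural target. The loss comes from Phase 1, where the budget of one cluster must pay for three. The inequality that allows this, in Lemma~\ref{lem:numbers}, already fails if $12/5$ is replaced by $7/3$. We do not know whether ratio $2$, or $2+\epsilon$, is achievable in polynomial time.
\end{remark}

\section{Hardness of Approximation}

We prove Theorem~\ref{thm:hard} by a reduction from monotone 1-in-3 SAT, which is NP-complete~\cite[Problem LO4]{GJ79}. An instance is a list of clauses, each a set of three variables. The question is whether some assignment makes exactly one variable of each clause true. By repeating clauses, we may assume that every variable occurs at least three times.

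\paragraph{The Construction} For a variable with $k$ occurrences, create a \emph{ring}, which is a cycle $c_1,\dots,c_{2k}$. For each $i$, add a \emph{tip} $t_i$ adjacent to $c_i$ and $c_{i+1}$, with indices taken modulo $2k$. Assign the $k$ tips of odd index bijectively to the occurrences of the variable. For each clause, create two adjacent vertices $a$ and $b$, and join both to the three tips assigned to that clause. The edges just described form $E^+$.

The construction has the following properties, all of which can be checked directly.
\begin{enumerate}
\item[(a)] Even tips have degree $2$, and all other vertices have degree $4$. Only ring vertices have a neighbor of degree $2$, and each has exactly one.
\item[(b)] The only triangles are the ring triangles $\{c_i,c_{i+1},t_i\}$ and the clause triangles $\{a,b,t\}$. In particular, there is no $K_4$, and no triangle consists of three ring vertices.
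\item[(c)] Two nonadjacent vertices have at most two common neighbors.
\end{enumerate}

\begin{lemma}\label{lem:triangle}
If $\obj(\cC)\le2$, then the cluster of every vertex of degree $4$ is a triangle.
\end{lemma}
\begin{proof}
Let $C$ be a cluster of size $s$ that contains a vertex of degree $4$. If such a vertex has $j$ neighbors in $C$, then it has $(4-j)+(s-1-j)$ disagreements. Hence $j\ge(s+1)/2$, and in particular $s\ge3$.

If $s=3$, every member of degree $4$ is adjacent to both other members. By (a), there are at least two members of degree $4$, so $C$ is a triangle.

Suppose that $s\ge4$. Two nonadjacent members of degree $4$ would each have at least $(s+1)/2$ neighbors among the other $s-2$ members. They would then have three common neighbors, contradicting (c). So the members of degree $4$ form a clique, and by (b) there are at most three of them. Each has at least three neighbors in $C$, of which at most one has degree $2$. It follows that there are exactly three, and that each has a neighbor of degree $2$. By (a) they are all ring vertices, contradicting (b).
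\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Suppose the formula has a satisfying assignment. For each true variable, take its ring triangles of even index. For each false variable, take those of odd index, and leave its even tips as singletons. For each clause, take the clause triangle that contains the tip of its true variable. This is a partition of the vertices in which every vertex has at most two disagreements.

Conversely, suppose that $\obj(\cC)\le2$. By Lemma~\ref{lem:triangle}, every ring vertex lies in a cluster that is a ring triangle. On each ring, these triangles induce a perfect matching of the cycle, so their indices are all even or all odd. Make the variable true in the even case and false in the odd case.

The odd tips of a false variable lie in ring triangles. The odd tips of a true variable do not, so by Lemma~\ref{lem:triangle} their clusters are clause triangles. The vertex $a$ of each clause lies in exactly one cluster, which is a clause triangle. Hence each clause has exactly one true variable.

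Thus $\OPT\le2$ if the formula is satisfiable, and $\OPT\ge3$ otherwise. An algorithm with ratio less than $3/2$ would distinguish these two cases.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{Abu17} F.~N. Abu-Khzam. On the complexity of multi-parameterized cluster editing. \emph{Journal of Discrete Algorithms}, 45, 2017. arXiv:1511.09360.

\bibitem{AFK06} G.~Aggarwal, T.~Feder, K.~Kenthapadi, S.~Khuller, R.~Panigrahy, D.~Thomas, and A.~Zhu. Achieving anonymity via clustering. In \emph{PODS}, 2006.

\bibitem{AGK19} S.~Ahmadi, S.~Galhotra, S.~Khuller, B.~Saha, and R.~Schwartz. Min-max correlation clustering via MultiCut. arXiv:1907.00117, 2019.

\bibitem{BBC04} N.~Bansal, A.~Blum, and S.~Chawla. Correlation clustering. \emph{Machine Learning}, 56, 2004.

\bibitem{Ber00} P.~Berman. A $d/2$ approximation for maximum weight independent set in $d$-claw free graphs. \emph{Nordic Journal of Computing}, 7, 2000.

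\bibitem{CLY25} N.~Cao, S.~Li, and J.~Ye. Simultaneously approximating all norms for massively parallel correlation clustering. In \emph{ICALP}, 2025.

\bibitem{CRS25} N.~Cao, S.~Roche, and H.-H. Su. Min-max correlation clustering via neighborhood similarity. In \emph{ESA}, 2025. arXiv:2502.12519.

\bibitem{CGS17} M.~Charikar, N.~Gupta, and R.~Schwartz. Local guarantees in graph cuts and clustering. In \emph{IPCO}, 2017.

\bibitem{DMN23} S.~Davies, B.~Moseley, and H.~Newman. Fast combinatorial algorithms for min max correlation clustering. In \emph{ICML}, 2023.

\bibitem{FK99} A.~Frieze and R.~Kannan. Quick approximation to matrices and applications. \emph{Combinatorica}, 19, 1999.

\bibitem{GS26} D.~Garc\'ia-Soriano and A.~Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829, 2026.

\bibitem{GJ79} M.~R. Garey and D.~S. Johnson. \emph{Computers and Intractability}. W.~H. Freeman, 1979.

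\bibitem{HIA24} H.~Heidrich, J.~Irmai, and B.~Andres. A 4-approximation algorithm for min max correlation clustering. In \emph{AISTATS}, 2024.

\bibitem{KMZ19} S.~Kalhan, K.~Makarychev, and T.~Zhou. Correlation clustering with local objectives. In \emph{NeurIPS}, 2019.

\bibitem{KU12} C.~Komusiewicz and J.~Uhlmann. Cluster editing with locally bounded modifications. \emph{Discrete Applied Mathematics}, 160, 2012.

\bibitem{LMW02} M.~Li, B.~Ma, and L.~Wang. On the closest string and substring problems. \emph{Journal of the ACM}, 49, 2002.

\bibitem{PM18} G.~J. Puleo and O.~Milenkovic. Correlation clustering and biclustering with locally bounded errors. \emph{IEEE Transactions on Information Theory}, 64, 2018. arXiv:1506.08189.

\bibitem{RSD26} R.~Rao K.~N., J.~Schl\"oter, S.~Davies, A.~Ouchene, and Y.~Nazari. Correlation clustering with random partial information. arXiv:2608.16315, 2026.

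\bibitem{RKB13} J.~M.~M. van Rooij, M.~E. van Kooten Niekerk, and H.~L. Bodlaender. Partition into triangles on bounded degree graphs. \emph{Theory of Computing Systems}, 52, 2013.

\end{thebibliography}

\end{document}
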